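# Kato's theorem on extension algebras from Yoneda's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a group act on a variety with finitely many orbits and pointwise pure intersection complexes. Kato proved that the Ext algebra of these complexes behaves like a quasi-hereditary algebra. We give a short direct proof, for arbitrary stabilizers and with no parity assumption. The main point is that, by Yoneda's lemma, homomorphisms into the dual of a standard module compute stalks. The proof uses neither weight filtrations nor the theory of highest weight categories. The same method gives a short proof of Kato's purity criterion.

## 1. The theorem

Let a connected affine algebraic group $G$ act on a variety $X$ over $\overline{\mathbb F}_q$ with finitely many orbits. Coefficients are in $\overline{\mathbb Q}_\ell$, identified with $\mathbb C$. As in [K], complex varieties are treated by reduction modulo a large prime [BBD, §6].

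For an orbit $j\colon O\hookrightarrow X$, fix a point $i_x\colon\{x\}\hookrightarrow X$ of $O$ and put
$$d=\dim O,\qquad C=G_x/G_x^\circ,\qquad S=H^\bullet_{G_x^\circ}(\mathrm{pt}).$$
Enlarge $q$ so that the action and the base points are defined over $\mathbb F_q$ and Frobenius acts trivially on each $C$.

All complexes and triangles below lie in $D^b_G(X)$ and are defined over $\mathbb F_q$. Stalks and the spaces $\operatorname{Hom}^\bullet(F,F')=\bigoplus_n\operatorname{Hom}(F,F'[n])$ are computed over $\overline{\mathbb F}_q$, so Frobenius acts on them. A graded space is *pure* if its Frobenius eigenvalues in degree $n$ have absolute value $q^{n/2}$. A complex is *pointwise pure* if its stalk cohomology is pure. The operation $\{n\}=[n](n/2)$ preserves both notions.

Let $\Lambda$ be the set of pairs $\lambda=(O,\xi)$ with $\xi\in\operatorname{Irr}C$, and put $\lambda^\vee=(O,\xi^\vee)$. Write $\mu\sim\lambda$ if the two orbits agree, and $\mu\prec\lambda$ if the orbit of $\mu$ lies in the boundary of that of $\lambda$. The symbol $\preceq$ means "$\prec$ or $=$", and $\precsim$ means "$\prec$ or $\sim$". With $\underline\xi$ the local system given by $\xi$, set
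$$\Delta_\lambda=j_!\underline\xi\{d\},\qquad \mathrm{IC}_\lambda=j_{!*}\underline\xi\{d\},\qquad \mathcal L=\bigoplus_\lambda\mathrm{IC}_\lambda,\qquad A=\operatorname{Hom}^\bullet(\mathcal L,\mathcal L).$$
The algebra $A$ is non-negatively graded, and $A^0=\bigoplus_\lambda\mathbb Ce_\lambda$, where $e_\lambda$ is the projection onto $\mathrm{IC}_\lambda$. Kato allows graded multiplicity spaces in $\mathcal L$. This changes $A$ by a graded Morita equivalence under which all the modules below correspond.

Every complex $F$ gives a graded left $A$-module $M(F)=\operatorname{Hom}^\bullet(F,\mathcal L)$. Define
$$P_\lambda=M(\mathrm{IC}_\lambda)=Ae_\lambda,\qquad \widetilde K_\lambda=M(\Delta_\lambda),\qquad K_\lambda=\operatorname{Hom}_C\big(\xi,H^\bullet(i_x^!\mathcal L\{d\})\big).$$
Let $L_\lambda$ be the one-dimensional head of $P_\lambda$. For a graded module $Y$, put $[Y:L_\mu]=\operatorname{gdim}e_\mu Y$ and $(Y\langle i\rangle)^n=Y^{n-i}$. The graded dual $Y^*$ is a left module through the anti-automorphism of $A$ given by Verdier duality and $\mathbb D\mathcal L\cong\mathcal L$. We write $\hom$ and $\operatorname{ext}$ for graded Hom and Ext over $A$, summed over all degrees.

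**Theorem 1 (Kato).** *Assume that every $\mathrm{IC}_\lambda$ is pointwise pure. Let $\lambda=(O,\xi)$.*

1. *We have $[K_\lambda:L_\lambda]=1$, and $[K_\lambda:L_\mu]=0$ unless $\lambda\preceq\mu$. We have $[\widetilde K_\lambda:L_\mu]=0$ unless $\lambda\precsim\mu$. For $\mu=(O,\zeta)$,*
$$[\widetilde K_\lambda:L_\mu]=\operatorname{gdim}\operatorname{Hom}_C(\xi,S\otimes\zeta).$$

2. *The module $\widetilde K_\lambda$ has a separated decreasing filtration with associated graded $\bigoplus_{\mu=(O,\zeta)}\operatorname{Hom}_C(\xi,S\otimes\zeta)\otimes K_\mu$.*

3. *The module $P_\lambda$ has a finite filtration with $\widetilde K_\lambda$ on top and all other factors of the form $\widetilde K_\mu\langle i\rangle$, with $\mu\prec\lambda$ and $i>0$. The graded multiplicities satisfy*
$$[P_\lambda:\widetilde K_\mu]=[K_\mu:L_\lambda].$$

4. *We have $\widetilde K_\lambda=P_\lambda\big/\sum_{\mu\prec\lambda}Ae_\mu P_\lambda$ and $K_\lambda=\widetilde K_\lambda\big/\sum_{\mu\sim\lambda}Ae_\mu\widetilde K_\lambda^{>0}$.*

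5. *We have $\operatorname{ext}^\bullet(\widetilde K_\lambda,\widetilde K_\mu)=0$ unless $\mu\precsim\lambda$, and $\operatorname{ext}^\bullet(\widetilde K_\lambda,K_\mu)=0$ unless $\mu\preceq\lambda$. Moreover*
$$\operatorname{ext}^i(\widetilde K_\lambda,K_{\mu^\vee}^*)=\begin{cases}\mathbb C&\text{if }\lambda=\mu\text{ and }i=0,\\0&\text{otherwise.}\end{cases}$$

6. *The algebra $A$ has finite global dimension.*

This comprises Theorems 1.8, 3.5 and 4.1, Proposition 3.9 and Corollary 3.12 of [K]. For connected stabilizers it gives the structure theorem and the finiteness theorem stated in the introduction of [K]. Kato also assumes that $A$ is pure. We do not need to assume this, as it follows from Lemma 2.

## 2. Earlier proofs, and what is new

Kato's proof [K, §§2–4] constructs weight truncations of mixed complexes and converts them into projective resolutions. A Morita comparison on each orbit then gives finite global dimension. That finiteness feeds a limiting argument for the orthogonality in (5). Reciprocity is deduced from orthogonality, and the filtration in (3) comes last, from an Ext criterion.

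The simplest later route I know is McNamara's [Mc, §4]. It allows modular coefficients, but assumes connected stabilizers and parity vanishing. McNamara obtains the filtration of $P_\lambda$ directly from open–closed triangles and verifies the axioms of a polynomial highest weight category. The statements about $K_\lambda$, orthogonality, reciprocity and global dimension then come from Kleshchev's general theory [Kl, Theorems A, B, D, E]. Maksimau and Minets [MM] extend the parity method to more general stratifications, and Brundan [Br] gives another general algebraic theory.

The new step here is a direct proof of the formula
$$\operatorname{RHom}_A\big(M(F),K_{\mu^\vee}^*\big)=\text{the multiplicity space of $\zeta$ in the stalk of $F\{-d\}$ on $O$},$$
for $\mu=(O,\zeta)$ and any pointwise pure $F$ (Lemma 3). For $F=\mathrm{IC}_\lambda$ this is Yoneda's lemma, and one diagram extends it to all such $F$. Orthogonality then says only that an extension by zero has no stalks off its orbit.

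The resulting proof covers Kato's full hypotheses. It needs no highest weight theory, parity sheaves, weight truncations or limiting argument. Section 4 also gives a new proof of Kato's purity criterion. I do not revisit his application of these two theorems to the exotic nilpotent cone.

Some ingredients are known. The vanishing of connecting maps in Lemma 2 is a standard weight argument; see [Gi], [BGS, §3.4] and [BY, Lemma 3.1.5]. Using such vanishing to filter projectives is McNamara's idea [Mc, Lemma 4.3]. The induction on projective dimensions in (6) is the usual one for quasi-hereditary algebras. Lemma 3 is what formality equivalences such as [ES] would predict, but we use no such equivalence.

## 3. Proof of Theorem 1

### 3.1. Standard facts

Besides adjunction, Verdier duality and the support conditions for intersection complexes [BBD], we use the following facts about one orbit [BL].

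- **(F1)** Taking the stalk at $x$ identifies $D^b_G(O)$ with $D^b_{G_x}(\mathrm{pt})$, and equivariant sheaves on $O$ with representations of $C$. For $\mathcal N\in D^b_{G_x}(\mathrm{pt})$ we have $\operatorname{Hom}^\bullet(\xi,\mathcal N)=\operatorname{Hom}_C(\xi,H^\bullet_{G_x^\circ}(\mathcal N))$. There is an $S$-linear Leray spectral sequence $S\otimes H^\bullet(\mathcal N)\Rightarrow H^\bullet_{G_x^\circ}(\mathcal N)$.

- **(F2)** The ring $S$ consists of the Weyl group invariants in the equivariant cohomology of a point for a maximal torus of $G_x^\circ$. So it is pure, and it is a polynomial ring on finitely many generators of positive even degree.

Weights enter through the following observation.

> $(*)$ A Frobenius-equivariant map of degree one between pure graded spaces is zero. Hence a long exact sequence $U'\to U\to U''\to U'[1]$ with $U'$ and $U''$ pure is short exact, and $U$ is pure.

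For $\mu=(O,\zeta)$, define the *stalk functor*
$$T_\mu(F)=\operatorname{Hom}_C\big(\zeta,H^\bullet(F_x\{-d\})\big).$$
Thus $T_\mu(\Delta_\lambda)$ is $\mathbb C$ if $\mu=\lambda$, and zero otherwise. By the support conditions,
$$T_\mu(\mathrm{IC}_\lambda)\ \text{ is }\ \begin{cases}\mathbb C&\text{if }\mu=\lambda,\\ \text{concentrated in negative degrees}&\text{if }\mu\prec\lambda,\\ 0&\text{otherwise.}\end{cases}\tag{3.1}$$

Verdier duality gives $H^\bullet(i_x^!(\mathbb DF)\{d\})\cong H^\bullet(F_x\{-d\})^*$, naturally in $F$ and compatibly with $C$ and Frobenius. Since $\mathbb D\,\mathrm{IC}_\lambda\cong\mathrm{IC}_{\lambda^\vee}$, we get
$$T_\mu(\mathcal L)\cong K_{\mu^\vee}^*\ \text{ as $A$-modules},\qquad T_\mu(\mathrm{IC}_\lambda)^*\cong e_{\lambda^\vee}K_{\mu^\vee}.\tag{3.2}$$
Here $A$ acts on $T_\mu(\mathcal L)$ by functoriality. In particular, each $K_\mu$ is finite-dimensional and pure.

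### 3.2. One orbit

**Lemma 1.** *The module $\widetilde K_\lambda$ is pure, and parts (1) and (2) hold. There is an exact sequence*
$$0\to Q_r\to\dots\to Q_1\to\widetilde K_\lambda\to K_\lambda\to0$$
*in which each $Q_p$ is a finite direct sum of modules $\widetilde K_\mu\langle i\rangle$ with $\mu\sim\lambda$ and $i>0$.*

*Proof.* Put $\mathcal N=i_x^!\mathcal L\{d\}=(j^!\mathcal L)_x\{-d\}$. By adjunction and (F1),
$$N:=H^\bullet_{G_x^\circ}(\mathcal N)=\bigoplus_{\mu=(O,\zeta)}\zeta\otimes\widetilde K_\mu,\qquad \overline N:=H^\bullet(\mathcal N)=\bigoplus_{\mu=(O,\zeta)}\zeta\otimes K_\mu .$$
The action of $A$ commutes with those of $S$ and $C$.

Since $S\otimes\overline N$ is pure, the Leray spectral sequence degenerates by $(*)$. So $N$ is pure and free over $S$, and $N/S^{>0}N=\overline N$. The submodules $S^{\ge k}N$ therefore have successive quotients $S^k\otimes\overline N$, and they vanish in any given degree for large $k$. Applying $\operatorname{Hom}_C(\xi,-)$ gives (2). Part (1) for $K_\lambda$ follows from (3.1) and (3.2), and for $\widetilde K_\lambda$ it then follows from (2).

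Choose a graded $C$-stable complement $V$ to $(S^{>0})^2$ in $S^{>0}$, so that $S=\operatorname{Sym}V$. Since $N$ is free, the Koszul complex $\bigwedge^\bullet V\otimes N$ resolves $\overline N$. Its maps commute with $A$ and $C$. Applying $\operatorname{Hom}_C(\xi,-)$ gives the required sequence. ∎

### 3.3. Filtrations

Call a triangle *pure* if its three terms are pointwise pure.

Filter $X$ by $G$-stable open sets, adding one orbit at a time, and on each orbit use the ordinary truncation functors. This writes any complex $F$ as a finite iterated extension of the complexes $j_!\mathcal H^n(F|_O)[-n]$. By (F1) these split into the *pieces*
$$T_\mu^m(F)[-m]\otimes\Delta_\mu\qquad(\mu\in\Lambda,\ m\in\mathbb Z),\tag{3.3}$$
each occurring once. Here $T^m_\mu(F)$ is the degree $m$ part of $T_\mu(F)$. The stalk cohomology of every intermediate complex is a direct summand of that of $F$. So if $F$ is pointwise pure, all the triangles involved are pure.

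**Lemma 2.** *If $F$ is pointwise pure, then $M(F)$ is pure and has a finite filtration with associated graded $\bigoplus_\mu T_\mu(F)^*\otimes\widetilde K_\mu$. The functors $M$ and $T_\mu$ send pure triangles to short exact sequences.*

*Proof.* The functor $M$ sends the piece (3.3) to $(T^m_\mu(F)[-m])^*\otimes\widetilde K_\mu$, which is pure by Lemma 1. Apply $(*)$ to each triangle used to build $F$. This proves the first sentence, and the second follows from $(*)$ again. ∎

Let $B_\lambda$ be the restriction of $\mathrm{IC}_\lambda$ to $\overline O\setminus O$, extended by zero. The triangle $\Delta_\lambda\to\mathrm{IC}_\lambda\to B_\lambda\to$ is pure. So Lemma 2 gives
$$0\to M(B_\lambda)\to P_\lambda\to\widetilde K_\lambda\to0,\qquad \operatorname{gr}M(B_\lambda)=\bigoplus_{\mu\prec\lambda}T_\mu(\mathrm{IC}_\lambda)^*\otimes\widetilde K_\mu.\tag{3.4}$$

### 3.4. Yoneda's lemma

**Lemma 3.** *Let $T=T_\mu$ and $Y=T(\mathcal L)\cong K^*_{\mu^\vee}$. If $F$ is pointwise pure, then the evaluation map*
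$$\eta_F\colon T(F)\to\hom(M(F),Y),\qquad v\mapsto\big(f\mapsto T(f)v\big),$$
*is an isomorphism, and $\operatorname{ext}^i(M(F),Y)=0$ for $i>0$.*

*Proof.* Call $F$ *good* if the conclusion holds for it. Shifts and finite sums of good complexes are good, whatever their Frobenius structure. Each $\mathrm{IC}_\lambda$ is good, because $Ae_\lambda$ is projective and
$$\hom(Ae_\lambda,Y)=e_\lambda Y=T(\mathrm{IC}_\lambda).$$

By Lemma 2, a pure triangle $F'\to F\to F''\to$ gives a commutative diagram with exact rows:
$$\begin{array}{ccccccccl}
0&\to&TF'&\to&TF&\to&TF''&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&\hom(MF',Y)&\to&\hom(MF,Y)&\to&\hom(MF'',Y)&\to&\operatorname{ext}^1(MF',Y)\to\cdots
\end{array}$$
Suppose $F''$ is good. Then the right vertical map is bijective, so $\hom(MF,Y)\to\hom(MF'',Y)$ is onto. The bottom row thus breaks into a short exact sequence and isomorphisms $\operatorname{ext}^i(MF',Y)\cong\operatorname{ext}^i(MF,Y)$ for $i>0$. Hence $F$ is good if and only if $F'$ is good.

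In particular, a pointwise pure complex is good if its pieces (3.3) are good. It remains to show that each $\Delta_\lambda$ is good, and we use induction on $\prec$. The pieces of $B_\lambda$ involve only $\Delta_\nu$ with $\nu\prec\lambda$, so $B_\lambda$ is good. Since $\mathrm{IC}_\lambda$ is good, the triangle $\Delta_\lambda\to\mathrm{IC}_\lambda\to B_\lambda\to$ shows that $\Delta_\lambda$ is good. ∎

### 3.5. Parts (3)–(6)

**Part (3).** The filtration is (3.4), and the shifts are positive by (3.1). The degree zero part of $\widetilde K_\mu$ is $L_\mu$, so the characters of the $\widetilde K_\mu$ are linearly independent. Multiplicities in the filtration therefore agree with those defined by characters. By (3.2) they are
$$[P_\lambda:\widetilde K_\mu]=\operatorname{gdim}T_\mu(\mathrm{IC}_\lambda)^*=[K_{\mu^\vee}:L_{\lambda^\vee}].$$
This is the stated reciprocity when the local systems are self-dual, in particular for connected stabilizers. In §3.6 we remove the duals in general.

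**Part (4).** By (3.4), each $\widetilde K_\mu$ is generated by $e_\mu\widetilde K^0_\mu$. So $M(B_\lambda)$ is generated by its subspaces $e_\mu M(B_\lambda)$ with $\mu\prec\lambda$. These equal $e_\mu P_\lambda$, since $e_\mu\widetilde K_\lambda=0$ by (1).

Likewise, the kernel of $\widetilde K_\lambda\to K_\lambda$ is a quotient of $Q_1$. So it is generated by elements of the spaces $e_\mu\widetilde K_\lambda^{>0}$ with $\mu\sim\lambda$. It contains these spaces, since $e_\mu K_\lambda^{>0}=0$ by (1).

**Part (5).** The displayed formula is Lemma 3 for $F=\Delta_\lambda$.

By (3.4), induction on $\prec$ and the horseshoe lemma, $\widetilde K_\lambda$ has a finite resolution by finite sums of shifts of the $P_\nu$ with $\nu\preceq\lambda$. Since $\hom(P_\nu,Y)=e_\nu Y$ for every module $Y$, the two vanishing statements follow from (1).

**Part (6).** We have just seen that each $\widetilde K_\lambda$ has finite projective dimension. By Lemma 1, so does each $K_\lambda$. The kernel of $K_\lambda\to L_\lambda$ is finite-dimensional, and its composition factors are shifts of $L_\mu$ with $\mu\succ\lambda$. By descending induction, each $L_\lambda$ has finite projective dimension. So $A^0=A/A^{>0}$ has finite projective dimension, say $n$.

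It is standard that the global dimension is then $n$; we recall why. Let $R_\bullet\to A$ be the minimal graded projective resolution of $A$ as a bimodule. It splits as a complex of right modules, so $R_\bullet\otimes_AY$ is a projective resolution of any left module $Y$, graded or not. For $Y=A^0$ this resolution is minimal. Hence $R_p\otimes_AA^0=0$ for $p>n$, and then $R_p=0$ by the graded Nakayama lemma.

Finally, $A$ is Noetherian, since the Leray spectral sequence makes it finite over $H^\bullet_G(\mathrm{pt})$. So finitely generated modules have finite resolutions by finitely generated projectives.

### 3.6. Local systems that are not self-dual

To finish (3) we need $[K_{\mu^\vee}:L_{\lambda^\vee}]=[K_\mu:L_\lambda]$, that is,
$$\operatorname{gdim}T_\mu(\mathrm{IC}_\lambda)=\operatorname{gdim}T_{\mu^\vee}(\mathrm{IC}_{\lambda^\vee}).\tag{3.5}$$
This symmetry does not involve $A$, and it is also used implicitly in the proof of [K, Corollary 3.12]. For complex varieties it is just conjugation of coefficients.

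Over a finite field, the substitute for conjugation is a theorem of Gabber: the Frobenius traces of $\mathrm{IC}_\lambda$ and $\mathrm{IC}_{\lambda^\vee}$ at each point of $X(\mathbb F_{q^m})$ are complex conjugates ([Fu]; see [Kz, Lemma 1.8.1]). By Lang's theorem, the traces at the points of $O(\mathbb F_{q^m})$ are the alternating traces of the operators $c\,\mathrm{Fr}^m$, for all $c\in C$, on the stalk at $x$.

Averaging against characters of $C$, we find that the alternating traces of $\mathrm{Fr}^m$ on the two spaces in (3.5) are conjugate for every $m\ge1$. So their eigenvalues, counted with signs, are conjugate. By purity, the absolute value of an eigenvalue determines its degree. This proves (3.5) and completes the proof of Theorem 1. ∎

## 4. The purity criterion

In this section we do not assume pointwise purity. We keep the notation $N,\overline N$ of Lemma 1.

**Theorem 2 ([K, Theorem 1.6]).** *Suppose that $A$ is pure and that the following hold.*

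- *(a) For every orbit, the spectral sequence $S\otimes\overline N\Rightarrow N$ degenerates.*
- *(b) Whenever an orbit $O$ lies in the boundary of an orbit $O'$, some class in $H_G^\bullet(\mathrm{pt})$ vanishes in $H^\bullet_G(O')$ but not in $H^\bullet_G(O)$.*

*Then every $\mathrm{IC}_\lambda$ is pointwise pure.*

Since $S$ is even, (a) holds if each stalk of each $\mathrm{IC}_\lambda$ lies in degrees of a single parity.

*Proof.* We use induction on the number of orbits. Let $i\colon O\hookrightarrow X$ be a closed orbit and $u\colon U\hookrightarrow X$ its complement. For $\mu$ on $O$, the module $\widetilde K_\mu=P_\mu$ is pure, so $N$ is pure. By (a), $N$ is free over $S$ and surjects onto $\overline N$. Thus $\overline N$ is pure, and by duality $i_*i^*\mathcal L$ is pointwise pure.

Conditions (a) and (b) pass to $U$, whose extension algebra is $M(u_!u^*\mathcal L)$. It suffices to show that this algebra is a quotient of $A$, and hence pure. So we must show that the connecting map
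$$\delta\colon M(u_!u^*\mathcal L)\to M(i_*i^*\mathcal L)$$
is zero.

Let $w\colon W\hookrightarrow X$ be the union of the orbits $O'$ having $O$ in their boundary. Since $W\cup O$ is open, $\delta$ factors $H^\bullet_G(\mathrm{pt})$-linearly through $M(w_!w^*\mathcal L)$. Let $f$ be the product of the classes given by (b), one for each such $O'$. Then $f$ kills $\widetilde K_\mu$ for every $\mu$ on $W$. Building $w_!w^*\mathcal L$ from its pieces (3.3), we see that a power of $f$ kills $M(w_!w^*\mathcal L)$.

On the other hand, $f$ has nonzero image in the domain $H^\bullet_G(O)=S^C$, so it acts injectively on the free $S$-module $N$. The proof of Lemma 2 applies to $i_*i^*\mathcal L$, because it uses only the purity of the $\widetilde K_\mu$ with $\mu$ on $O$. So $M(i_*i^*\mathcal L)$ has a finite filtration by shifts of these summands of $N$, and $f$ acts injectively on it too. Therefore $\delta=0$. ∎

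## References

- [BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).
- [BGS] A. Beilinson, V. Ginzburg, W. Soergel, *Koszul duality patterns in representation theory*, J. Amer. Math. Soc. 9 (1996).
- [BL] J. Bernstein, V. Lunts, *Equivariant Sheaves and Functors*, Lecture Notes in Math. 1578 (1994).
- [Br] J. Brundan, *Graded triangular bases*, arXiv:2305.05122.
- [BY] R. Bezrukavnikov, Z. Yun, *On Koszul duality for Kac–Moody groups*, arXiv:1101.1253.
- [ES] J. N. Eberhardt, C. Stroppel, *Motivic Springer theory*, arXiv:2109.00305.
- [Fu] K. Fujiwara, *Independence of $\ell$ for intersection cohomology (after Gabber)*, Adv. Stud. Pure Math. 36 (2002).
- [Gi] V. Ginzburg, *Perverse sheaves and $\mathbb C^*$-actions*, J. Amer. Math. Soc. 4 (1991).
- [K] S. Kato, *An algebraic study of extension algebras*, Amer. J. Math. 139 (2017). Numbering follows arXiv:1207.4640.
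- [Kl] A. Kleshchev, *Affine highest weight categories and affine quasihereditary algebras*, arXiv:1405.3328.
- [Kz] N. Katz, *Moments, Monodromy, and Perversity*, Ann. of Math. Studies 159 (2005).
- [Mc] P. J. McNamara, *Representation theory of geometric extension algebras*, arXiv:1701.07949.
- [MM] R. Maksimau, A. Minets, *Stratifying quiver Schur algebras via ersatz parity sheaves*, arXiv:2504.17430.
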